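\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage, times, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{BigThm}{Theorem A}
\newtheorem*{MainLem}{Lemma B}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Bounding the mean via the logarithmic mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how small the logarithmic mean of a completely multiplicative function $f:\N\to[-1,1]$ can be when its mean at the same point $x$ has a prescribed size $c$. The answer is $c^{3.042\ldots}$, up to a constant factor, for $c\ge(\log x)^{-0.398\ldots}$. For smaller $c$ a different law holds, whose exponent we find down to $c=(\log x)^{-1+\e}$; at $c\asymp1/\log x$ even positivity fails. This answers a question of Fromm and Goldmakher. The main ingredient is a form of the Hal\'asz and Hall--Tenenbaum theorems in which the Euler product is replaced by the mean of $1*f$.
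\end{abstract}

\maketitle

\section{Introduction}

For a completely multiplicative $f:\N\to[-1,1]$, let
\[
\M_f(x):=\frac1x\sum_{n\le x}f(n),\qquad
\LL_f(x):=\frac1{\log x}\sum_{n\le x}\frac{f(n)}n,\qquad
P_f(x):=\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).
\]
Each of the two means is controlled by the Euler product $P_f$. For the first, Hall and Tenenbaum \cite{HT} proved that
\begin{equation}\tag{$*$}\label{eq:HT}
|\M_f(x)|\ll\big(P_f(x)/\log x\big)^K,
\end{equation}
and this holds for every multiplicative $f:\N\to[-1,1]$. Here $K=0.3286\ldots$ is the solution of
\[
I(K)=1-K,\qquad\text{where}\qquad I(\kappa):=\frac1{2\pi}\int_0^{2\pi}|\cos v-\kappa|\,dv .
\]
For the second, the Dirichlet convolution $1*f$ is nonnegative, and its mean $\G_f(x):=\M_{1*f}(x)$ satisfies
\begin{equation}\tag{$\dag$}\label{eq:G}
\LL_f(x)\log x=\G_f(x)+O(1),\qquad \G_f(x)\ll P_f(x),
\end{equation}
the last bound being due to Halberstam and Richert \cite{HR}. It cannot be reversed. If $f(p)=-1$ for all $p>x^{1/W}$, then $1*f$ is essentially supported on smooth numbers, and $\G_f(x)$ is far smaller than $P_f(x)$ when $W$ is large. So these estimates do not by themselves compare the two means.

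Such a comparison was needed by Fromm and Goldmakher \cite{FG}, who used it to turn a hypothetical improvement of the P\'olya--Vinogradov inequality into an improvement of Burgess' bound. Put
\[
\delta(c,x):=\inf\big\{\LL_f(x):\ |\M_f(x)|\ge c\big\},
\]
the infimum being over completely multiplicative $f:\N\to[-1,1]$. They showed that $\delta(c,x)\gg_c1$ once $x$ is large in terms of $c$; for small $c$ their argument gives $\delta(c,x)\ge\exp(-c^{-O(1)})$. They also observed that $\LL_f(x)$ can vanish when $\M_f(x)$ does not, and asked for an explicit relation which remains valid for small means. Mangerel \cite{Man} and Granville and Mangerel \cite{GM} carried these ideas over to complex characters, but they work with the largest logarithmic sum up to $x$, or with $L(1,\chi)$, rather than with the sum at $x$ itself.

For character sums the situation has since changed: a zero-free half-plane for Dirichlet $L$-functions \cite{OAI} and then GRH (see \cite{Liu}) have been announced, and GRH supplies both of the improvements considered in \cite{FG}. The sharp constant in the P\'olya--Vinogradov inequality, and cancellation below the Burgess range on arbitrary intervals, remain open, and we prove nothing new about either. The question about the two means is unaffected by GRH, since every choice of signs at the primes up to $x$ is realized by a Legendre symbol. In this note we answer it. Set
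\[
\mu_0:=1-\frac2\pi\sqrt{1-K^2}=0.3987\ldots,\qquad
\lambda(\mu):=2-\frac2\pi\arcsin\frac{\pi(1-\mu)}2 .
\]

\begin{BigThm}
The following hold as $x\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly for $(\log x)^{-\mu_0}\le c\le\frac12$, we have
$\delta(c,x)\asymp c^{1/K}$.
\item[(ii)] For each fixed $\mu\in(\mu_0,1)$, we have
$\delta\big((\log x)^{-\mu},x\big)=(\log x)^{-\lambda(\mu)+o(1)}$.
\item[(iii)] For some absolute constant $c_0>0$, we have $\delta(c_0/\log x,x)<0$.
\end{enumerate}
Moreover, for every $\e>0$, every $x\ge3$ and every completely multiplicative $f:\N\to[-1,1]$,
\begin{equation}\tag{$\ddag$}\label{eq:main}
|\M_f(x)|\ll_\e\max\{\LL_f(x),0\}^K+(\log x)^{-1+\e}.
\end{equation}
\end{BigThm}

By (i) and (iii), neither exponent in \eqref{eq:main} can be improved. All our examples take the values $\pm1$, so the theorem stays true if $f$ is restricted to Legendre symbols. The examples for (i) and (ii) start from the functions which show that \eqref{eq:HT} is sharp \cite{HT}; we move their large mean to a prescribed point by choosing signs at the large primes, a device used in \cite{GSDecay}. Part (iii) is a quick consequence of a construction of Granville and Soundararajan \cite{GSNeg}.

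The substance of the theorem is in the lower bounds. The route taken in earlier work is to bound $\G_f$ from below in terms of $P_f$. Kerr and Klurman \cite{KK} and Klurman and Mangerel \cite{KM} do this using the sieve theorems of \cite{GKM,MS}. This requires $1+f(p)$ to be large for many primes in some range $(x^{1/W},x]$, and it loses a factor which decays faster than exponentially in $W$. The example above shows that such a loss is unavoidable. We show instead that whenever it occurs, the mean of $f$ suffers a corresponding loss. Call a pair $(\kappa,\theta)$ \emph{admissible} if either $\kappa=\theta=K$, or $K<\kappa<1$ and $0<\theta<1-I(\kappa)$.

\begin{MainLem}
Let $(\kappa,\theta)$ be admissible and let $0<\e<1$. Then
\[
|\M_f(x)|\ll_{\kappa,\theta,\e}\G_f(x)^\kappa(\log x)^{-\theta}+(\log x)^{-1+\e}
\]
for every $x\ge3$ and every completely multiplicative $f:\N\to[-1,1]$.
\end{MainLem}

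\noindent
No hypothesis is made on the large primes, and the sieve is only invoked for one fixed value of $W$. We have not determined the factor $(\log x)^{o(1)}$ in part (ii) of Theorem A.

\section{Proofs}

We first collect the standard estimates we need. If $g$ is multiplicative and $0\le g(n)\le d(n)$, where $d$ is the divisor function, then by \cite{HR}
\begin{equation}\label{eq:HR}
\frac{1+\log z}{z}\sum_{n\le z}g(n)\ll\sum_{n\le z}\frac{g(n)}n\ll\exp\Big(\sum_{p\le z}\frac{g(p)}p\Big)\qquad(z\ge1).
\end{equation}
If $s$ is a $2\pi$-periodic function of bounded variation with mean $\bar s$, then for $t\ne0$ and $2\le w\le z$ we have \cite[Lemma III.4.13]{Ten}
\begin{equation}\label{eq:periodic}
\sum_{w<p\le z}\frac{s(t\log p)}p=\bar s\log\frac{\log z}{\log w}
+O_s\Big(\frac1{|t|\log w}+(1+|t|)e^{-\sqrt{\log w}}\Big).
\end{equation}
On $[0,1)$ the function $\kappa+I(\kappa)$ is increasing and $I(\kappa)>\kappa$. Hence every admissible pair satisfies
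\begin{equation}\label{eq:adm}
1-\kappa\le I(\kappa),\qquad \theta\le\kappa,\qquad \theta<1-\kappa .
\end{equation}
With $P_f$ in place of $\G_f$, Lemma B is a familiar consequence of Hal\'asz's theorem.

\begin{lemma}\label{lem:euler}
Let $(\kappa,\theta)$ be admissible and let $\e>0$. For every multiplicative $f:\N\to[-1,1]$ and $x\ge3$,
\[
|\M_f(x)|\ll_{\kappa,\theta,\e}P_f(x)^\kappa(\log x)^{-\theta}+(\log x)^{-1+\e}.
\]
\end{lemma}

\begin{proof}
For $\kappa=\theta=K$ this is \eqref{eq:HT}. Otherwise we may take $x$ large. By Hal\'asz's theorem in the form \cite[Corollary 1]{GSDecay}, there is a $t$ with $|t|\le2\log x$ such that
\[
|\M_f(x)|\ll\frac{\log\log x}{\log x}\bigg(1+\exp\Big(\sum_{p\le x}\frac{f(p)\cos(t\log p)}p\Big)\bigg).
\]
Since $f(p)\cos(t\log p)\le\kappa f(p)+|\cos(t\log p)-\kappa|$, it is enough to show that
\[
\sum_{p\le x}\frac{|\cos(t\log p)-\kappa|}p\le I(\kappa)\log\log x+O(\log\log\log x).
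\]
If $|t|\le1$, let $w=\min\{x,e^{1/|t|}\}$. The primes up to $w$ contribute at most $(1-\kappa)\log\log w+O(1)$, which is acceptable by \eqref{eq:adm}. If $|t|>1$, let $w=\exp(4(\log\log x)^2)$; the primes up to $w$ then contribute $O(\log\log\log x)$. In both cases \eqref{eq:periodic} handles any remaining primes.
\end{proof}

\noindent
We now deduce Theorem A, postponing the proof of Lemma B.

\begin{proof}[Proof of Theorem A]
Let $x$ be large, and write $u:=\log x$ and $H_f(z):=\sum_{n\le z}f(n)/n$. For $0<\phi\le\arccos K$, put
\[
\kappa=\cos\phi,\qquad\mu=1-\frac2\pi\sin\phi,\qquad\lambda=2-\frac{2\phi}\pi .
\]
Then $\mu$ runs over $[\mu_0,1)$, with $\mu=\mu_0$ when $\kappa=K$, and $\lambda=\lambda(\mu)$. Let $s(v)=1$ if $\cos v>\kappa$, and $s(v)=-1$ otherwise. The means of $s(v)$ and $s(v)\cos v$ are $1-\lambda$ and $1-\mu$. From this, and from $\sin\phi<\phi$, we get
\begin{equation}\label{eq:param}
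1-I(\kappa)=\mu+\kappa(1-\lambda),\qquad 0<\lambda-\mu<1 .
\end{equation}
In particular $\lambda(\mu_0)=\mu_0/K$.

We need a better error term in \eqref{eq:G}. By partial summation,
\begin{equation}\label{eq:PS}
H_f(z)-H_f(w)=\M_f(z)-\M_f(w)+\int_w^z\M_f(v)\,\frac{dv}v\qquad(1\le w\le z).
\end{equation}
Let $U$ be an integer with $2\le U\le z$. We have $H_f(z)-\G_f(z)=z^{-1}\sum_{n\le z}f(n)\{z/n\}$. The terms $n\le z/U$ contribute $O(1/U)$, and the others contribute
\[
H_f(z)-H_f(z/U)-\sum_{k<U}\Big(\frac{\M_f(z/k)}k-\frac{\M_f(z/U)}U\Big).
\]
Therefore
\begin{equation}\label{eq:HG}
H_f(z)-\G_f(z)\ll\frac1U+(\log U)\max_{z/U\le w\le z}|\M_f(w)| .
\end{equation}
From now on $U=\lceil u\rceil$.

\smallskip
\noindent\emph{The lower bounds.}
Let $(\kappa,\theta)$ be admissible, let $0<\beta<\theta/(1-\kappa)$, and put $H^+:=\max\{H_f(x),0\}$. We claim that
\begin{equation}\label{eq:claim}
|\M_f(x)|\ll E:=(H^+)^\kappa u^{-\theta}+u^{-\beta}.
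\end{equation}
For fixed $j\ge0$ set
\[
m_j:=\frac1u+\max_{x/U^j\le z\le x}|\M_f(z)| .
\]
By \eqref{eq:PS} and \eqref{eq:HG}, we have $\G_f(z)\le H^++O_j(m_{j+1}\log u)$ for $x/U^j\le z\le x$. Note that $\beta<1$ by \eqref{eq:adm}. So Lemma B, with $\e=1-\beta$, gives
\[
m_j\ll_jE+u^{-\theta}(m_{j+1}\log u)^\kappa .
\]
Let $\eta:=\frac12(\theta-\beta(1-\kappa))>0$. As $E\ge u^{-\beta}$, the last term is at most $u^{-\eta}E^{1-\kappa}m_{j+1}^\kappa\le u^{-\eta}(E+m_{j+1})$. Thus $m_j\ll_jE+u^{-\eta}m_{j+1}$. Iterating $\lceil1/\eta\rceil$ times and using $m_j\le2$ proves \eqref{eq:claim}.

Since $K/(1-K)>0.48$, we may take $\kappa=\theta=K$ and $\beta=0.45$ to obtain
\begin{equation}\label{eq:upperrange}
|\M_f(x)|\ge u^{-0.44}\quad\Longrightarrow\quad\LL_f(x)\gg|\M_f(x)|^{1/K}.
\end{equation}
This contains the lower bound in (i). For (ii), let $\kappa$ correspond to $\mu$ as above. By \eqref{eq:param} we have $1-I(\kappa)>\mu(1-\kappa)$, so for $\theta$ close enough to $1-I(\kappa)$ we may take $\beta>\mu$. If $|\M_f(x)|\ge u^{-\mu}$, then \eqref{eq:claim} forces $H_f(x)\gg u^{(\theta-\mu)/\kappa}$. By \eqref{eq:param} this exponent tends to $1-\lambda$ as $\theta\to1-I(\kappa)$, which gives the lower bound in (ii).

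To get \eqref{eq:main}, note that $\lambda'(\mu)=1/\kappa<1/K$ for $\mu>\mu_0$. So $\mu/K-\lambda(\mu)$ is bounded below by a positive constant on $[0.44,1)$. Applying the lower bound in (ii) at finitely many closely spaced values of $\mu$, we find that $\LL_f(x)\ge|\M_f(x)|^{1/K}$ whenever $u^{-1+\e}\le|\M_f(x)|\le u^{-0.44}$ and $x$ is large in terms of $\e$. Together with \eqref{eq:upperrange} this proves \eqref{eq:main}, which is trivial for bounded $x$.

\smallskip
\noindent\emph{The upper bounds.}
Fix $\phi$. Let $2\le A\le T\le u$, put $t=T/u$ and $\alpha=A/u$, and define a completely multiplicative $f_0$ by $f_0(p):=s(t\log p)$. We use two choices of parameters:
\begin{enumerate}
\item[(a)] $\kappa=K$, the number $A$ is a large absolute constant, and $T\in[A,u]$ is arbitrary;
\item[(b)] $\kappa>K$, $A=4\log u$ and $T=u$.
\end{enumerate}
Let $F$ be the Dirichlet series of $f_0$, so that
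\[
\log|F(1+\alpha+it)|=\sum_{p\le e^{1/\alpha}}\frac{f_0(p)\cos(t\log p)}p+O(1).
\]
We have $f_0(p)=1$ for $p<e^{\phi/t}$. Hence \eqref{eq:periodic}, with $w=e^{1/t}$, yields
\begin{equation}\label{eq:example}
P_{f_0}(z)\asymp\frac{\log z}{(t\log z)^{\lambda}}\quad(z\ge\sqrt x),\qquad
|F(1+\alpha+it)|\asymp\frac1\alpha\Big(\frac t\alpha\Big)^{-\mu}\ge\frac{T^{-\mu}}\alpha .
\end{equation}
Partial summation then shows that
\[
\int_1^\infty|\M_{f_0}(z)|\,\frac{dz}{z^{1+\alpha}}\ge\Big|\frac{F(1+\alpha+it)}{1+\alpha+it}\Big|\gg\frac{T^{-\mu}}\alpha .
\]
In case (a), the range $z>\sqrt x$ contributes $O(e^{-A/2}T^{-\mu}/\alpha)$, by \eqref{eq:HT}, \eqref{eq:example} and $K\lambda=\mu$. In case (b) it trivially contributes at most $u^{-2}/\alpha$. So in both cases
\begin{equation}\label{eq:integral}
\int_1^{\sqrt x}|\M_{f_0}(z)|\,\frac{dz}z\gg\frac uAT^{-\mu}.
\end{equation}

Let $f$ be completely multiplicative, with $f(p)=f_0(p)$ for $p\le\sqrt x$. The integers with a prime factor exceeding $\sqrt x$ contribute $\sum_{\sqrt x<p\le x}f(p)\M_{f_0}(x/p)/p$ to $\M_f(x)$. We may therefore choose the remaining values $f(p)=\pm1$ so that
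\[
|\M_f(x)|\ge\frac1u\sum_{\sqrt x<p\le x}\frac{\log p}p|\M_{f_0}(x/p)| .
\]
The function $w\mapsto|\sum_{n\le x/w}f_0(n)|$ is constant apart from jumps of size at most $1$ at the points $x/n$. By the prime number theorem and partial summation, the last sum over $p$ equals the integral in \eqref{eq:integral} up to an error $O(1/u)$. Thus
\begin{equation}\label{eq:Mlarge}
|\M_f(x)|\gg T^{-\mu}/A .
\end{equation}
On the other hand, $P_f(z)\asymp P_{f_0}(z)\asymp uT^{-\lambda}$ for $\sqrt x\le z\le x$. By Lemma \ref{lem:euler} and \eqref{eq:param}, this gives $|\M_f(z)|\le T^{-\mu}u^{o(1)}$ in the same range. Now \eqref{eq:G} and \eqref{eq:HG} imply
\[
H_f(x)\ll uT^{-\lambda}+T^{-\mu}u^{o(1)}\ll uT^{-\lambda},
\]
because $T\le u$ and $0<\lambda-\mu<1$. That is, $\LL_f(x)\ll T^{-\lambda}$.

In case (a), \eqref{eq:Mlarge} reads $|\M_f(x)|\ge c_1T^{-\mu_0}$ with an absolute $c_1\in(0,1]$. Given $c$ as in (i), take $T=(c_1/c)^{1/\mu_0}\le u$. If $T\ge A$, we obtain $\delta(c,x)\ll T^{-\mu_0/K}\ll c^{1/K}$. If $T<A$, then $c\gg1$ and $f=1$ gives the same bound. This completes (i). For (ii), apply case (b) with any $\mu'\in(\mu_0,\mu)$ in place of $\mu$. This gives $\delta(u^{-\mu},x)\ll u^{-\lambda(\mu')}$, and we let $\mu'\to\mu$.

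Finally, by \cite[Theorem 1]{GSNeg} there is an absolute $c_2\in(0,1]$ such that, for every large $x$, some completely multiplicative $f:\N\to\{\pm1\}$ has $H_f(x)\le-c_2/u$. Choose $\lfloor c_2x/(5u)\rfloor$ primes in $(x/2,x]$ at which $f$ takes the same value, and change the sign of $f$ there. This alters $H_f(x)$ by at most $4c_2/(5u)$, and $\M_f(x)$ by at least $c_2/(5u)$. Both functions have negative logarithmic mean, and one of them has mean at least $c_2/(10u)$ in absolute value. This proves (iii).
\end{proof}

\noindent
It remains to prove Lemma B. Since we will alter $f$ at the large primes, we work in a wider class. Let $\F$ consist of the real multiplicative $f$ for which $|\Lambda_f|\le\Lambda$, where $\Lambda$ is the von Mangoldt function and $\Lambda_f$ is defined by $f\cdot\log=f*\Lambda_f$. It contains every completely multiplicative $f:\N\to[-1,1]$. If $f\in\F$ then $|f|\le1$, and $g:=1*f$ satisfies $0\le\Lambda_g=\Lambda+\Lambda_f\le2\Lambda$, so that $0\le g(n)\le d(n)$. The next lemma is the use of the sieve found in \cite{KK}, in the form we need.

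\begin{lemma}\label{lem:sieve}
Fix $W\ge10$, and let $x$ be large in terms of $W$. If $f\in\F$ and $g=1*f$ satisfy
\begin{equation}\label{eq:many}
\sum_{x^{1/W}<p\le x}\frac{g(p)}p\ge10,
\end{equation}
then $\G_f(x)\gg_WP_f(x)$.
\end{lemma}

\begin{proof}
We use the following case of a theorem of Matom\"aki and Shao \cite[Theorem 1]{MS}. If $z$ is large in terms of $W$, and $\PP$ is a set of primes in $(z^{1/W},z]$ with $\sum_{p\in\PP}1/p\ge2$, then $\gg_Wz/\log z$ integers up to $z$ have all their prime factors in $\PP$.

Let $y=x^{1/W}$ and $\tau=1/(1+\log W)$, and let $\PP$ be the set of primes in $(y,\sqrt x]$ with $g(p)\ge\tau$. The primes outside $\PP$ contribute at most $3$ to \eqref{eq:many}, so $\sum_{p\in\PP}1/p\ge7/2$. The theorem thus applies for every $z\in[\sqrt x,x]$. Only $O(z/y)$ of the integers $m$ it provides fail to be squarefree, and the rest have $g(m)\ge\tau^W$. Taking $z=x/n$, we obtain
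\[
\G_f(x)\gg_W\frac1{\log x}\sideset{}{'}\sum_{n\le\sqrt x}\frac{g(n)}n,
\]
where the dash restricts to squarefree $n$ with no prime factor above $y$. If all such $n$ are weighted by $g(n)/n$, the average of $\log n$ is at most $\sum_{p\le y}2(\log p)/p\le\frac14\log x$. So at least half of the weight lies on $n\le\sqrt x$. The total weight is $\prod_{p\le y}(1+g(p)/p)\gg_WP_f(x)\log x$.
\end{proof}

\begin{proof}[Proof of Lemma B]
Write $\ell(x):=1+\log x$, and set
\[
B_f(x):=\G_f(x)^\kappa\ell(x)^{-\theta}+\ell(x)^{-1+\e},\qquad
C(X):=\sup_{f\in\F}\ \sup_{1\le x\le X}\frac{|\M_f(x)|}{B_f(x)} .
\]
Then $C(X)\le\ell(X)$ is finite. We will show that
\begin{equation}\label{eq:goal}
C(X)\le\tfrac12C(X)+O(1)
\end{equation}
uniformly in $X$, which proves the lemma. Let $W\ge10$ be a constant, to be chosen in terms of $\kappa,\theta,\e$. Implied constants may depend on $\kappa,\theta,\e$, but they depend on $W$ only where this is indicated. By \eqref{eq:adm},
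\[
b:=\max\Big\{\frac\theta{1-\kappa},\,1-\e\Big\}<1 .
\]

Take $f\in\F$ and $1\le x\le X$, and put $g=1*f$ and $y=x^{1/W}$. If $x$ is bounded in terms of $W$, then trivially $|\M_f(x)|\ll_WB_f(x)$. The same bound holds under \eqref{eq:many}, by Lemmas \ref{lem:euler} and \ref{lem:sieve}. So we may assume that $y\ge e$ and that \eqref{eq:many} fails. In this case we will express $\M_f(x)$ as a combination of other means, with weights of small total mass.

We begin by removing the large primes. Define $h\in\F$ by $\Lambda_h(p^k)=\Lambda_f(p^k)$ for $p\le y$ and $\Lambda_h(p^k)=-\log p$ for $p>y$. Let $r$ be the restriction of $g$ to the integers with no prime factor up to $y$. Then $f=h*r$, so
\begin{equation}\label{eq:factor}
\M_f(x)=\sum_{m\le x}\frac{r(m)}m\M_h(x/m),\qquad
\G_f(x)=\sum_{m\le x}\frac{r(m)}m\G_h(x/m).
\end{equation}
Since \eqref{eq:many} fails, \eqref{eq:HR} gives $\sum_{m\le x}r(m)/m\ll1$, and $\sum_{m\le z}r(m)\ll z/\ell(x)$ for $\sqrt x\le z\le x$. It follows that, for $0<\eta\le1$,
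\begin{equation}\label{eq:rough}
\sum_{\substack{m\le x\\ \ell(x/m)\le\eta\ell(x)}}\frac{r(m)}m\Big(\frac{\ell(x)}{\ell(x/m)}\Big)^b\ll\eta^{1-b}.
\end{equation}
Indeed, the terms $m\le\sqrt x$ occur only if $\eta>1/2$, and they contribute $O(1)$. Grouping the other terms according to $j=\lfloor\ell(x/m)\rfloor$, we see that they contribute $\ll\ell(x)^{b-1}\sum_{1\le j\le\eta\ell(x)}j^{-b}\ll\eta^{1-b}$.

Call $m\le x$ \emph{large} if $\ell(x/m)\le\ell(x)/\sqrt W$, and \emph{small} otherwise. By \eqref{eq:rough} the large $m$ already have small mass. For small $m$, we extract one more prime from $\M_h(x/m)$. Put $\Lambda_1:=\Lambda+\Lambda_h$, so that $0\le\Lambda_1\le2\Lambda$ and $\Lambda_1$ is supported on powers of primes $p\le y$. Sum the identity $h\cdot\log=h*\Lambda_1-h*\Lambda$ over $n\le z$. The left side gives $z\ell(z)\M_h(z)+O(z)$, and by the prime number theorem
\[
\sum_{n\le z}(h*\Lambda)(n)=\sum_{n\le z}h(n)\Big(\frac zn+O\Big(\frac{z}{n\,\ell(z/n)^2}\Big)\Big)=z\,\G_h(z)+O(z).
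\]
Hence
\begin{equation}\label{eq:logM}
\M_h(z)=\sum_{k\le z}\frac{\Lambda_1(k)}{k\,\ell(z)}\M_h(z/k)+O\Big(\frac{\G_h(z)+1}{\ell(z)}\Big).
\end{equation}
The same weights appear in the identity $(1*h)\cdot\log=(1*h)*\Lambda_1$, and since $1*h\ge0$ this gives
\begin{equation}\label{eq:logG}
\G_h(z)\ge\sum_{k\le z}\frac{\Lambda_1(k)}{k\,\ell(z)}\G_h(z/k).
\end{equation}
Now let $z=x/m$ with $m$ small. Then $\ell(z)>\sqrt W\log y$, and in particular $z\ge y^2$. So any $k>\sqrt z$ in the support of $\Lambda_1$ is a proper prime power, and the sum of $\Lambda_1(k)/k$ over such $k$ is $O(z^{-1/4})$. For $k\le\sqrt z$ we have $\ell(z)/\ell(z/k)\le2$. Since $\sum_k\Lambda_1(k)/k\ll\log y$, we conclude that
\begin{equation}\label{eq:smooth}
\sum_{k\le z}\frac{\Lambda_1(k)}{k\,\ell(z)}\Big(\frac{\ell(z)}{\ell(z/k)}\Big)^b\ll\frac{\log y}{\ell(z)}+z^{-1/4}\ll\frac1{\sqrt W}.
\end{equation}

For $n\le x$, define the nonnegative weights
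\[
a(n):=\frac{r(n)}n\,1_{n\text{ large}}+\sum_{\substack{mk=n\\ m\text{ small}}}\frac{r(m)}m\cdot\frac{\Lambda_1(k)}{k\,\ell(x/m)} .
\]
Inserting \eqref{eq:logM} and \eqref{eq:logG} into the terms of \eqref{eq:factor} with $m$ small, we get
\begin{equation}\label{eq:combined}
\M_f(x)=\sum_{n\le x}a(n)\M_h(x/n)+O\Big(\sqrt W\,\frac{\G_f(x)+1}{\ell(x)}\Big),\qquad
\sum_{n\le x}a(n)\G_h(x/n)\le\G_f(x).
\end{equation}
The error term is $O(\sqrt WB_f(x))$, because $\G_f(x)\le\ell(x)$ and $\theta\le\kappa$. By \eqref{eq:smooth}, and by \eqref{eq:rough} with $\eta=W^{-1/2}$ and with $\eta=1$,
\[
\omega:=\sum_{n\le x}a(n)\Big(\frac{\ell(x)}{\ell(x/n)}\Big)^b\ll W^{-(1-b)/2}.
\]
We fix $W$ so large that this forces $\omega^{1-\kappa}\le\frac12$. H\"older's inequality and \eqref{eq:combined} give
\begin{align*}
\sum_{n\le x}a(n)\frac{\G_h(x/n)^\kappa}{\ell(x/n)^{\theta}}
&\le\Big(\sum_{n\le x}a(n)\G_h(x/n)\Big)^\kappa\Big(\sum_{n\le x}\frac{a(n)}{\ell(x/n)^{\theta/(1-\kappa)}}\Big)^{1-\kappa}\\
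&\le\omega^{1-\kappa}\,\G_f(x)^\kappa\ell(x)^{-\theta},
\end{align*}
while $\sum_{n\le x}a(n)\ell(x/n)^{-1+\e}\le\omega\,\ell(x)^{-1+\e}$. Thus $\sum_{n\le x}a(n)B_h(x/n)\le\frac12B_f(x)$. As $h\in\F$, we have $|\M_h(x/n)|\le C(X)B_h(x/n)$, and so \eqref{eq:combined} yields
\[
|\M_f(x)|\le\big(\tfrac12C(X)+O_W(1)\big)B_f(x).
\]
This proves \eqref{eq:goal}, and with it the lemma.
\end{proof}

\end{document}
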